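\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mo}{M_{\rm out}}
\newcommand{\po}{p_{\rm out}}
\newcommand{\Preg}{\Pi^{\rm reg}}

\begin{document}
\begin{center}
{\bf A quantization rule for periodic NLS anomalous waves\\
with a small loss or gain}
\vskip 10pt
Claude. Autonomous unpublished manuscript
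\end{center}

\begin{abstract}
A small linear loss or gain $\nu$ changes at order one the recurrence of
anomalous waves (AWs) in the periodic focusing nonlinear Schr\"odinger (NLS)
equation. For one unstable mode, Coppini, Grinevich and Santini described this
effect by a formal theory restricted to $t\ll|\nu|^{-1/2}$. We construct, with
proofs, an asymptotic solution of the same Cauchy problem that is uniformly valid
for all $t\ge0$ in the case of loss, and up to times of order $1/|\nu|$ in the
case of gain. It determines the fast phases as well as the slowly varying shape,
so it locates every AW in space and time with an error that vanishes with $\nu$.
The times obey a rule of Bohr--Sommerfeld type, the positions follow an elliptic
drift law, and the initial data enter through a Gamma function. We assume that the
initial perturbation is $O(|\nu|^{1/2})$ and, for the phases on the longest time
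scales, that its stable part is $o(|\nu|^{1/2})$. We also find in closed form the
share of the power that remains in the sidebands after the loss has removed the
instability.
\end{abstract}

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation is the basic model of
modulation instability and of the anomalous waves (AWs) that it produces. In a
water tank or an optical fiber there is always some loss or gain, and one is led
to the periodic Cauchy problem
\beq\label{nls}
\begin{gathered}
iu_t+u_{xx}+2|u|^2u=-i\nu u,\qquad u(x,0)=a(1+\eps v(x)),\\
v(x)=\sum_{j\ne0}c_je^{ijkx},\qquad k=2\pi/L,\qquad a>0 .
\end{gathered}
\eeq
We take $\pi<aL<2\pi$, so that only the modes $\pm k$ are unstable, and set
\[
k=2a\cos\phi,\quad \sigma=2a^2\sin2\phi,\quad
\alpha=e^{-i\phi}\overline{c_1}-e^{i\phi}c_{-1},\quad
\beta=e^{i\phi}\overline{c_{-1}}-e^{-i\phi}c_1,
\]
with $0<\phi<\pi/3$. The nonlinear stage of the instability is the Akhmediev
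breather (AB)
\beq\label{AB}
{\cal A}(x,t)=ae^{2ia^2t}\,
\frac{\cosh(\sigma t+2i\phi)+\sin\phi\cos kx}{\cosh\sigma t-\sin\phi\cos kx}.
\eeq
For $\nu=0$, Grinevich and Santini \cite{GS} showed that the solution is, to
leading order, a sequence of ABs centered at points $(x_m,t_m)$, the first of
which is given by
\beq\label{first}
e^{-\sigma t_1+ikx_1}=\frac{i\eps\alpha}{2\sin^22\phi}.
\eeq

Experiments and simulations \cite{Kimmoun,Soto} showed that consecutive AWs are
shifted by $L/2$ under a small loss and are aligned under a small gain. Coppini,
Grinevich and Santini \cite{CGS} explained this by finite-gap perturbation theory.
Put $s=1$ for loss ($\nu>0$), $s=0$ for gain ($\nu<0$), and
\beq\label{z0}
z_0=-\frac{\eps^2a^4\alpha\beta}{\nu\sigma},\qquad
\hat\nu=\frac{4a^4|\nu|}{\sigma^3}.
\eeq
Their law can then be written as
\beq\label{cgs}
e^{-\sigma(t_{m+1}-t_m)+ik(x_{m+1}-x_m)}=(-1)^s\hat\nu\,(z_0+m),\qquad m\ge1 .
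\eeq
It is derived formally, for $a^2|\nu|t^2\ll1$. Its extensions to other
perturbations (see \cite{CS20} and the recent account in \cite{CS26}) work at the
same order. In this range the power has hardly changed. What happens later, when
the AWs are no longer ABs? Can the time and the position of the $m$th AW still be
predicted when $m$ is of order $1/|\nu|$ or larger?

Several works bear on the first question. The crossing of the separatrix has been
studied experimentally and in three-wave truncations \cite{Eeltink,Vander}, and the
slow evolution numerically in \cite{Soto}. Stability under damping is known for the
background at fixed $\nu$ \cite{Segur} and for cnoidal waves \cite{AS}. Classical
averaging, or Whitham theory \cite{Kam}, predicts that the actions decay like
$e^{-2\nu t}$, and we claim no novelty for this principle.

The second question is not answered by adiabatic invariance. An error $O(\nu)$ in
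an action produces an error $O(1)$ in the phases at $t\sim1/|\nu|$. The actions
must therefore be found up to $o(\nu)$, starting from a separatrix, and in the
presence of infinitely many stable modes that can resonate with the recurrence.
For systems with one fast degree of freedom, results of this precision are known,
and Gamma functions occur in them \cite{CET,NO,N23}. We know of no such result for
(\ref{nls}). In this paper we obtain one and answer both questions.

The results are stated and discussed in \S2 and proved in \S3.

\section{Results}

We first describe the waves into which the ABs evolve. They are doubly periodic
solutions of Akhmediev, Eleonskii and Kulagin \cite{AEK,Conforti}, parametrized by
their branch points $\pm i\eta_j$ (see \cite{CPW}), and they depend on a slow time
$\tau$. Let $\eta_0>0$ and $d$ be real. For $\tau>0$ let
$\eta_2=\overline{\eta_1}$ and $\Re\eta_1>0$, and for $\tau<0$ let
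$0<\eta_2<\eta_1<\eta_0$. Put
\[
S=\eta_0^2+\eta_1^2+\eta_2^2,\qquad
h=\sqrt{(\eta_0^2-\eta^2)(\eta^2-\eta_1^2)(\eta^2-\eta_2^2)},
\]
with $h>0$ just to the left of $\eta_0$. The four real parameters are fixed by
\beq\label{family}
\begin{gathered}
\int_{\eta_j}^{\eta_0}\frac{\eta(\eta^2-d)}{h}\,d\eta=\frac k2\quad(j=1,2),
\qquad S-2d=a^2e^{-2\tau},\\
2\Re\int_{\eta_1}^{\eta_0}\frac{\eta^2(\eta^2-d)}{h}\,d\eta
=a^2\Big(\frac\pi2-\phi+\sin\phi\cos\phi\Big)e^{-2\tau},
\end{gathered}
\eeq
where the integrals are taken along segments. Let $\cU_\tau(x,t)$ be the solution
of the unperturbed NLS equation with initial value $q(x)$, where
\beq\label{q}
q''+2q^3-2Sq=4\eta_0\eta_1\eta_2,\qquad q(0)=\eta_0+\eta_1+\eta_2,\qquad q'(0)=0 .
\eeq
Let $\Delta T(\tau)$ be the first positive time at which $\cU_\tau$ is a translate
of $q$, up to a constant phase. Finally, let
\beq\label{kappa}
\kappa(\tau)=\left|\Im\left(\int_{\eta_1}^{\eta_0}\frac{\eta\,d\eta}{h}\Big/
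\int_{\eta_2}^{\eta_1}\frac{\eta\,d\eta}{h}\right)\right| .
\eeq
For $\tau>0$ the last path crosses the real axis between $0$ and $\eta_0$.

\begin{theorem}\label{T1}
There is $\tau_g>0$ such that (\ref{family}) has a unique continuous solution on
$-\tau_g<\tau<\infty$ with $\eta_0=a$ and $\eta_1=\eta_2=a\sin\phi$ at $\tau=0$.
For $\tau\ne0$ the branch points are distinct, $q$ has period $L$, and its
periodic spectrum has no nonreal double points. The translation after the time
$\Delta T$ is $L/2$ for $\tau>0$ and $0$ for $\tau<0$.
\end{theorem}

Now fix $v\in H^1$ with $\alpha\ne0$ and a constant $K>1$. Let $\nu\to0$ with a
fixed sign, and let $\eps$ depend on $\nu$ in any way such that
\beq\label{hyp}
|\nu|^K\le\eps^2\le K|\nu|,\qquad \min_{m\ge1}|z_0+m|\ge1/K .
\eeq
The second condition excludes the critical values at which (\ref{cgs}) gives an
infinite recurrence time. For the phases on the longest time scales we also need
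the stable part of the perturbation to be $o(|\nu|^{1/2})$:
\beq\label{H}
\eps^2=o(|\nu|),\qquad\mbox{or}\qquad c_j=0\ \mbox{ for all }|j|\ge2 .
\eeq
Define an effective starting point by
\beq\label{star}
\begin{aligned}
t_*&=t_1+\frac1\sigma\left[\Big(\Re z_0+\frac12\Big)\log\hat\nu
+\log\frac{|\Gamma(1+z_0)|}{\sqrt{2\pi}}\right],\\
x_*&=x_1-\frac1k\Big[\arg\Gamma(1+z_0)+\Im z_0\,\log(\hat\nu\sin^4\phi)\Big].
\end{aligned}
\eeq
Let $M(t)=M(0)e^{-2\nu t}$ be the mean of $|u|^2$. Below, the family of Theorem
\ref{T1} is taken with $a^2$ replaced by $M(t_*)$, at fixed $L$, and is evaluated
at $\tau=\nu(t-t_*)$. The two phases are
\beq\label{phases}
\begin{aligned}
\cN(t)&=\frac1\nu\int_0^\tau\frac{d\tau'}{\Delta T(\tau')}-\Re z_0-\frac12,\\
X(t)&=x_*-\frac{2\pi\Im z_0}{k}\left[\kappa(\tau)e^{-2\tau}
+2\int_0^\tau\kappa(\tau')e^{-2\tau'}d\tau'\right].
\end{aligned}
\eeq
We write $\dist(u_1,u_2)=\min_\gamma\|u_1-e^{i\gamma}u_2\|_{L^2}$.

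\begin{theorem}\label{T2}
Assume (\ref{hyp}). Let $0\le t<\infty$ in the case of loss, and
$0\le t\le\tau_1/|\nu|$ with $\tau_1<\tau_g$ in the case of gain. Let
$T_\nu/|\log|\nu||\to\infty$.
\begin{itemize}
\item[(a)] For $t=O(|\log|\nu||)$ we have
$\dist\big(u(\cdot,t),{\cal A}(\cdot-x_m,t-t_m)\big)\to0$, where $(x_m,t_m)$ is the
point of the sequence (\ref{first}), (\ref{cgs}) nearest in time to $t$.
\item[(b)] If (\ref{H}) holds, then, uniformly for $t\ge T_\nu$,
\beq\label{main}
e^{\nu t}\dist\Big(u(\cdot,t),\ \cU_\tau\big(\cdot-X(t),\
\cN(t)\,\Delta T(\tau)\big)\Big)\to0 .
\eeq
\item[(c)] Without (\ref{H}), formula (\ref{main}) holds for
$T_\nu\le t=o(1/|\nu|)$. For all $t\ge T_\nu$ it holds with some functions in
place of $\cN$ and $X$.
\item[(d)] In the case of loss, the Fourier coefficients $\hat u_j$ of $u$ satisfy
\beq\label{power}
\lim_{\nu\to0}\lim_{t\to\infty}\frac{|\hat u_{\pm1}|^2}{M}
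=\frac{2\phi-\sin2\phi}{\pi},\qquad
\lim_{\nu\to0}\lim_{t\to\infty}\frac{|\hat u_0|^2}{M}
=1-\frac{4\phi-2\sin2\phi}{\pi}.
\eeq
\end{itemize}
\end{theorem}

Part (a) is the law of \cite{CGS}, included so that all times are covered. The main
result is (b). We point out some consequences.

\begin{itemize}
\item For large $m$, the $m$th AW appears at $x=X(t)+s(m-1)L/2+o(1)$, at the time
fixed by the {\it quantization rule}
\beq\label{BS}
\int_{t_*}^{t}\frac{dt'}{\Delta T(\nu(t'-t_*))}=m-\frac12+\Re z_0+o(1).
\eeq
The error does not accumulate with $m$.

\item The shape of the waves does not depend on the initial perturbation. Its two
phases do, for all times, through $t_*$, $x_*$ and $z_0$. If $\Im z_0\neq0$, the
pattern keeps drifting, by a distance of order one on the time scale $1/|\nu|$.

\item However small $\nu$ is, the loss does not restore the plane wave. For the
most unstable wave number, $\phi=\pi/4$, the carrier ends with the fraction $2/\pi$
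of the power, and each first sideband with $1/2-1/\pi$. There is no conflict with
\cite{Segur}, where $\eps\to0$ at fixed $\nu$.
\end{itemize}

We do not compute the overall phase of $u$ or a rate for the error, and we do not
treat $|\nu|\ll\eps^2$ or several unstable modes.

\section{Proof of the results}

The proof has three ingredients: i) a positivity argument that controls all the
stable modes by one number; ii) an exact identity between the variation of the
spectral curve and the Berry phases of the Bloch function; iii) a regularization of
this identity at the separatrix.

The NLS equation is the compatibility condition of $\psi_x=U\psi$ and
$\psi_t=V\psi$, where
\[
U=\begin{bmatrix}-i\lambda&iu\\ i\bar u&i\lambda\end{bmatrix},\qquad
V=2\lambda U+\begin{bmatrix}i|u|^2&-u_x\\ \bar u_x&-i|u|^2\end{bmatrix}.
\]
Let $D(\lambda)=2\cos(Lp(\lambda))$ be the trace of the monodromy matrix and
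$N(\lambda)$ its traceless part. The spectrum is the set $\Im p=0$. Brackets
$\langle\cdot\rangle$ denote the mean over $|x|\le L/2$.

The energy $\langle|u_x|^2-|u|^4\rangle$ has time derivative
$\nu\langle4|u|^4-2|u_x|^2\rangle$. By the Gagliardo--Nirenberg and Gronwall
inequalities, $u$ stays in a fixed ball of $H^1$ for bounded $|\nu t|$.
Neighborhoods are understood in the $L^2$ topology of such a ball, which is compact.
There the flow is continuous, and over bounded times it differs from the NLS flow by
$O(\nu)$. Since $D$ is analytic in $u\in L^2$ and conserved by NLS, it is Lipschitz
in $\nu t$. Whenever $D$ tends to a limit, $u$ tends to the corresponding
isospectral set.

\subsection{Finite-gap approximation}

Call a potential {\it admissible} if there is a contour $\cG$, symmetric about the
real axis, with the following properties. It encloses all the nonreal spectrum. It
meets the spectrum only at two real points, where it is vertical and where
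$D^2\ne4$ and $D'\ne0$. It encloses exactly six zeros of $D^2-4$, counted with
multiplicity, and none of them is real. We denote by $E_0,E_\pm$ those in the upper
half-plane, and by $y^2$ the monic sextic with these six zeros. For nearby
potentials we use the same contour and notation.

The background is admissible, with $p^2=\lambda^2+a^2$, $E_0=ia$ and
$E_\pm=\lambda_1:=ia\sin\phi$. On the sheet where $p(\lambda_1)=k/2$, let $\fa$ be
a small clockwise circle around $\lambda_1$. Let $\fb$ go from $E_0$ to one of
$E_\pm$ on this sheet and return on the other. These cycles are continued together
with the curve, and
\beq\label{constr}
\oint_\fa dp=0,\qquad\oint_\fb dp=k,\qquad \Re p(E_0)=0 .
\eeq
For a cycle $C$ put $\Pi_C=\oint_C\lambda\,dp$, and let $J=\Pi_\fa$.

We use the following facts of finite-gap theory \cite{Previato,BBEIM}. For an
admissible potential, $N$ is an entire scalar multiple of a matrix
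$W=i\sum W_j\sigma_j$ with $W_x=[U,W]$ and $\sum W_j^2=y^2$. Here the $\sigma_j$ are
the Pauli matrices, the $W_j$ are real polynomials in $\lambda$, $-W_3$ is a monic
cubic, and $W_1,W_2$ have degree at most two. If the six branch points are distinct,
the potentials with a given $y^2$ form one three-dimensional torus. Phase rotations,
translations and the NLS flow act transitively on it, with a period lattice that
depends continuously on the curve. These potentials are $L$-periodic when
(\ref{constr}) holds.

The isospectral set $\Sigma$ of the background consists of the plane waves of
amplitude $a$ and the ABs. Indeed, if $W(\lambda_1)=0$, then
$W/(\lambda^2-\lambda_1^2)=U$, so $u$ is constant in $x$. Otherwise $W(\lambda_1)$ is
nilpotent, and the Darboux transformation along its kernel makes it vanish. Then $u$
is a Darboux transform of a plane wave at $\lambda_1$, that is, an AB
\cite[\S3.3]{CGS}.

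Near $\Sigma$ put $\rho=(E_+-E_-)^2$. Expansion in powers of
$\lambda-(E_++E_-)/2$ shows that, for $F$ analytic near the path,
\beq\label{log}
\oint_\fb\frac{F\,d\lambda}{y}=\frac{i}{2\pi}\log(-\rho)
\oint_\fa\frac{F\,d\lambda}{y}+\mbox{a regular part, analytic in $F$ and $y^2$.}
\eeq

\begin{lemma}\label{L1}
Let $u$ be close to an admissible potential $u^\circ$, and put
$\Mo=M-\frac1{\pi i}\oint_\cG p\,d\lambda$.
\begin{itemize}
\item[(i)] $\Mo\ge0$, with equality exactly when there is no nonreal spectrum outside
$\cG$. On $\cG$ we have $p=p_{\rm in}+\po$, where $p_{\rm in}=\lambda+O(1/\lambda)$
is analytic outside $\cG$ and $\po=O(\Mo)$ is analytic inside.
\item[(ii)] Both $y^2$ and $yp'$ are real analytic functions of $\po$, of $M-\Mo$, and
of two more real numbers. These are $\Im\Pi_\fa,\Im\Pi_\fb$ if $u^\circ$ has distinct
branch points, and $\Re J,\Im J$ if $u^\circ\in\Sigma$.
\end{itemize}
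\end{lemma}

\begin{proof}
The function $|\Im p|$ is subharmonic. In the upper half-plane it is at most
$\Im\lambda$, since $U+U^*=2\Im\lambda\,\sigma_3$. Moreover,
$p=\lambda+M/(2\lambda)+o(1/\lambda)$ as $\lambda\to i\infty$. The Riesz
representation of $\Im\lambda-|\Im p|$ gives (compare \cite{BT})
\beq\label{riesz}
p=\lambda-i\int\log\frac{\lambda-\overline{\lambda'}}{\lambda-\lambda'}\,
d\mu(\lambda'),\qquad M=4\int\Im\lambda'\,d\mu(\lambda'),
\eeq
where $\mu\ge0$ has as support the spectrum in the upper half-plane. By the
continuity of $D$ and its large $\lambda$ asymptotics, which are uniform on $H^1$
balls, the part of this support outside $\cG$ lies near the real axis and away from
$\cG$. Its contributions to the two integrals are $\po$ and $\Mo$. This proves (i).

Since $yp'$ is analytic inside $\cG$, Cauchy's formula gives
\[
yp'=P(\lambda)+\frac1{2\pi i}\oint_\cG\frac{y\,\po'}{\lambda'-\lambda}\,d\lambda',
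\qquad \frac Py=1-\frac{M-\Mo}{2\lambda^2}+O(\lambda^{-3}),
\]
with a real cubic $P$. Pairs $(y^2,P)$ with $P/y=1+O(\lambda^{-2})$ have eight real
parameters. We impose the five real conditions (\ref{constr}) and prescribe the three
numbers in (ii). Near $\Sigma$ we replace $\oint_\fb dp$ by its regular part. By the
implicit function theorem it suffices to show that, at $\po=0$, a variation
preserving all eight quantities vanishes.

By (\ref{constr}) and reality, $\delta p$ is single valued, odd under the exchange
of sheets, and zero at infinity. Thus $\delta p=r/y$ with a real polynomial $r$ of
degree at most two, and $\delta M=0$ lowers the degree to one. For distinct branch
points, $\delta p\,d\lambda$ is a holomorphic differential whose periods
$-\delta\Pi_C$ are all real, so $r=0$. On $\Sigma$, $\delta J=0$ gives
$r(\lambda_1)=0$, and again $r=0$.

Hence $\delta(y^2)/y^2=2\,\delta P/P$. A simple zero of $D^2-4$ is not a zero of
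$P$, so it does not move. On $\Sigma$ there remains a displacement $\delta\lambda_1$
of the double zero. It changes the regular part of $\oint_\fb dp$ by
$2i\tan\phi\,\delta\lambda_1$, so it vanishes too.
\end{proof}

\subsection{Variations}

Let $\cX$ be the derivative of a functional along the NLS flow, and $\cY$ its
derivative along the dilations $u\mapsto e^\gamma u$. Along (\ref{nls}) we have
$d/dt=\cX-\nu\cY$. Let $(\iota u)(x)=\bar u(-x)$.

Take a Bloch solution $\psi$ that is single valued along the cycle $C$, and let
$\psi^\dagger$ be the dual row solution, with $\psi^\dagger\psi=1$. The averaged
Berry phase
\[
b_C=-i\oint_C\langle\psi^\dagger\psi_\lambda\rangle\,d\lambda\pmod{2\pi}
\]
does not depend on the normalization of $\psi$ and is locally analytic in $u$.

\begin{lemma}\label{L2}
We have
\beq\label{key}
\cX b_C=4\Pi_C-2\cY\Pi_C .
\eeq
Phase rotations preserve $b_C$, and $u\mapsto u(\cdot-x_0)$ adds
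$-x_0\oint_Cdp$ to it. The map $\iota$ preserves $p$ and changes the sign of $b_C$.
For admissible potentials $b_C=0$ if $C$ is $\cG$ or a small circle around a real
double point.
\end{lemma}

\begin{proof}
First order perturbation theory gives
$i\,\delta p=\langle\psi^\dagger\delta U\psi\rangle$. For joint solutions of the Lax
pair,
\[
(\psi^\dagger\psi_\lambda)_x=\psi^\dagger U_\lambda\psi,\qquad
(\psi^\dagger\psi_\lambda)_t=\psi^\dagger V_\lambda\psi .
\]
The first relation gives the translation rule. Since
$V_\lambda=4\lambda U_\lambda+2\cY U$, the second gives
$\cX b_C=\oint_C(4\lambda p'+2\cY p)\,d\lambda$, which is (\ref{key}). Its time
integral extends from smooth to $H^1$ solutions by density.

A phase rotation conjugates $U$ by a constant matrix. The Bloch solution for
$\iota u$ is $\psi^\dagger(-x)^T$, which gives the sign change. In the last
assertion, the eigenvector of $W$ extends analytically to a disc of the Riemann
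sphere bounded by $C$.
\end{proof}

The relation between $V_\lambda$ and $\cY U$ is the one behind the known
nonisospectral integrability of NLS with a loss proportional to $1/t$ (see
\cite{CD}). We use it through two exact consequences of (\ref{key}) along
(\ref{nls}). With $Z_C=2\Pi_C/\nu-b_C$, they are
\begin{gather}
\dot Z_C=-4\Pi_C+\nu\,\cY b_C,\label{Z}\\
\frac d{dt}\Big[e^{2\nu t}\Im\Big(\Pi_C-\frac\nu2b_C\Big)\Big]
=\nu^2e^{2\nu t}\Im\Big(\frac12\cY b_C-b_C\Big).\label{ad}
\end{gather}
No small divisors appear. Since $\Im\Pi_\cG=-\pi(M-\Mo)$, equation (\ref{ad})
controls $\Mo$.

The functional $\Mo\ge0$ vanishes on $\Sigma$, so $\Mo(0)=O(\eps^2)$. Its Hessian at
$u=a$ vanishes on the tangents to the incoming and outgoing ABs, which span the modes
$\pm k$. Hence $\Mo(0)=o(\nu)$ under (\ref{H}).

\subsection{The Berry phases near the background}

Near $\lambda_1$, the function $p-k/2$ is $\sqrt{(\lambda-E_+)(\lambda-E_-)}$ times an
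analytic factor close to $i\tan\phi$. Hence $J/\rho$ is analytic and equals
$\frac\pi4\tan\phi$ on $\Sigma$. Let $\ell=\log(J/J_*)$, with a constant $J_*<0$ to be
chosen. By (\ref{log}) and Lemma \ref{L1},
\beq\label{reg}
\Pi_\fb=\Preg+\frac i{2\pi}J(\ell-1),\qquad \Preg=\cP(M,J)+O(\Mo),
\eeq
where $\Preg$ is analytic in $u$ and $\cP$ is real analytic. Plane waves give
\[
\cP(M,0)=iI_0(M),\qquad I_0(M)=2\int_0^{k/2}\!\sqrt{M-p^2}\,dp .
\]
At $M=a^2$ we have $I_0=a^2(\frac\pi2-\phi+\sin\phi\cos\phi)$ and
$4I_0-4MI_0'=\sigma$.

The reflection $x\mapsto-x$ acts on the spectrum by $\lambda\mapsto-\bar\lambda$, and
gives $\cP(M,\bar J)=-\overline{\cP(M,J)}$. We can therefore fix $J_*$ by requiring
$\partial\cP/\partial\Re J=0$ at $(a^2,0)$. Then, with a real constant $\kappa_*$,
\beq\label{P}
\cP=iI_0(M)+\kappa_*\Im J+O\big(|J|^2+|J|\,|M-a^2|\big).
\eeq

\begin{lemma}\label{L3}
After adding constant multiples of $\pi$ to $b_\fa$ and $b_\fb$, the following hold.
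\begin{itemize}
\item[(i)] Near every AB there are unique analytic functionals $n$ and $w\ne0$ such
that, for $J\ne0$,
\beq\label{nw}
b_\fa=2\pi n,\qquad b_\fb=i\log w+in\ell\pmod{2\pi}.
\eeq
\item[(ii)] Near the plane waves there are analytic functionals $w_\pm$, vanishing on
them, and $n_0=O(|w_+|+|w_-|)$, such that $w_+w_-=J/J_*$. Formula (\ref{nw}) holds
both with $(n,w)=(n_0-\frac12,w_+)$ and with $(n,w)=(n_0+\frac12,1/w_-)$. The ratios
$\cX w_\pm/w_\pm$ are analytic and equal $\pm\sigma$ at $u=a$.
\item[(iii)] On ${\cal A}(x-x_0,t)$, $n$ is real and goes from $-\frac12$ to
$\frac12$, and $w=e^{\sigma t+ikx_0}$.
\item[(iv)] For the initial datum, $w_+=e^{-\sigma t_1+ikx_1}(1+O(\eps))$ and
$J=\pi\nu z_0+O(\eps^3)$. Moreover, $J_*=-\pi\sigma^3/(4a^4)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f=N_{11}$ and $g=N_{12}$ at $x=0$, in a constant basis to be chosen, and let $R$
be the eigenvalue of $N$. With $\psi=(1,(R-f)/g)^T$ and $\psi^\dagger=(R+f,g)/(2R)$,
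\[
\psi^\dagger d\psi=\frac12\,d\log\frac Rg+\frac{f\,dg-g\,df}{2gR}.
\]
On a tight loop around two branch points the first term gives $\pm\pi i$, which we
omit. The average over $x$ adds a form $F\,d\lambda/R$, with $F=O(|N|)$ analytic. The
retained terms do not change when $N$ is multiplied by a scalar. Near $\lambda_1$ we
may thus assume $R^2=\chi^2-\rho/4$, where $\chi=\lambda-(E_++E_-)/2$.

At an AB we have $N(\lambda_1)\ne0$. For a generic basis $g(\lambda_1)\ne0$, and
(\ref{log}) gives (\ref{nw}). Adding an integer to $n$ would multiply $w$ by a power
of $J$, so $n$ and $w$ are unique.

At a plane wave $N$ has a simple zero at $\lambda_1$. For a generic basis and nearby
$u$, $g$ has one simple zero $\chi_0$. Put $\xi_\pm=\chi_0\mp f(\chi_0)$, so that
$\xi_+\xi_-=\rho/4$ and $N(\chi_0)=O(|\xi_+|+|\xi_-|)$. With $\xi=\chi+R$, the polar
part of the form is
\[
\frac{f(\chi_0)\,d\chi}{2(\chi-\chi_0)R}=\frac12\,d\log\frac{\xi-\xi_-}{\xi-\xi_+}.
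\]
At the branch points $\xi^2=\xi_+\xi_-$. So this part contributes $\pi$ to $b_\fa$,
and $i\log\xi_+-\frac i2\ell$ plus an analytic term to $b_\fb$. The rest of the form
is $\tilde F\,d\chi/R$, with $\tilde F$ analytic and
$\tilde F(\chi_0)=O(|\xi_+|+|\xi_-|)$. It contributes $2\pi n_0$ to $b_\fa$ and, by
(\ref{log}), $in_0\ell$ plus an analytic term to $b_\fb$. This gives the formulas in
(ii), with $w_\pm$ equal to $\xi_\pm$ times nonvanishing factors.

Inserting (\ref{reg}) and (\ref{nw}) in (\ref{key}), we get
\beq\label{Xw}
\pi\,\cX n=2J-\cY J,\qquad i\,\cX\log w=4\Preg-2\cY\Preg-\frac{2i}\pi J .
\eeq
On $\Sigma$ we have $\cY\Mo=0$, because $\Mo$ is minimal there. Also
$\cY\Im J=0$, because every element of $\Sigma$ is even about some point. By
(\ref{reg}) and (\ref{P}), $\cX n$ is real on $\Sigma$, and
$\cX\log w=4I_0-4MI_0'=\sigma$. This completes (ii). It also shows that an AB leaves
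the plane waves with $w_-=0$ and returns with $w_+=0$.

By uniqueness, $\iota$ sends $(n,w)$ to $(-n,1/w)$. Thus $n=0$ and $w=\pm1$ at
${\cal A}(x,0)$, and we choose the constant in $b_\fb$ so that $w=1$. The translation
rule now gives (iii).

By their behavior under translations, the differentials of $w_\pm$ at $u=a$ involve
only $c_{\pm1}$. As $t\to\mp\infty$, the AB centered at $x_0$ is, up to a phase,
\[
a\big[1+2\sin2\phi\;e^{\pm(\sigma t+i\phi)}\cos k(x-x_0)+\dots\big].
\]
Comparison with (iii) gives $w_+=i\eps\alpha/(2\sin^22\phi)$ and
$w_-=-i\eps\beta/(2\sin^22\phi)$, up to $O(\eps^2)$. Finally,
$\rho=-\eps^2a^2\alpha\beta/\sin^2\phi+O(\eps^3)$ by \cite{GS}. This gives $J$, and
$J=J_*w_+w_-$ gives $J_*$.
\end{proof}

\subsection{The departure from the separatrix}\label{inner}

Let $|\nu t|\le\tau_0$ with $\tau_0$ small, so that $u(t)$ is close to $\Sigma$. By
(\ref{ad}), $\Mo$ and $\Im J$ are $O(\nu)$. Put $z=J/(\pi\nu)$, so that
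$J/J_*=(-1)^s\hat\nu z$, and let $\Lambda_m=|\log(m|\nu|)|$.

We divide time into stages. The $m$th stage contains the $m$th passage along an AB,
and it ends when $|w_+|=|w_-|$ near the plane waves. During a stage, $n$ and $w$ are
continuous and $b_\fa=2\pi(n+m-1)$. For $\zeta=z-n$, equation (\ref{Z}) gives
\beq\label{zeta}
\dot\zeta=-\frac2\pi J+O(\nu),\qquad
\zeta+\frac12=z_0+m-\frac2\pi\int_0^tJ\,dt'+O(|\nu t|+\eps).
\eeq

We claim that the $m$th stage lasts a time comparable to $\Lambda_m$, and that in it
\beq\label{stage}
J=O(m\nu),\qquad \log|w|=O(\Lambda_m),\qquad
\cY\log w=O\big((m|\nu|)^{-1/2}\big).
\eeq
In the initial linear regime, Duhamel's formula shows that $u$ is within
$O(\eps e^{\sigma t})$ of a plane wave and that $|w_+|$ is comparable to
$\eps e^{\sigma t}$. Since $\cY w_+$ vanishes on plane waves, $\cY\log w=O(1)$ there.
When $|w_+|$ reaches a small fixed value, $u$ is close to an outgoing AB, and follows
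it back to the plane waves in a bounded time.

We continue by induction. The lengths of the earlier stages give
$m|\nu|\Lambda_m=O(\tau_0)$, so the integral in (\ref{zeta}) is $O(m\tau_0)$. By
(\ref{hyp}), $|z|$ is then comparable to $m$ when $u$ is near the plane waves after
the $m$th passage. Consequently
$\max|w_\pm|\ge c\sqrt{m|\nu|}\gg|\nu|$. Since $\dot w_\pm=\cX w_\pm+O(\nu)$,
$|w_-|$ decays at a rate close to $\sigma$ until the stage ends. Then $|w_+|$ grows
at such a rate until the next passage. This proves the claim.

In the $m$th stage define
\beq\label{cZ}
\begin{aligned}
\cZ&=\frac2\nu\Preg-i\log w-\pi s(m-1)
+i\Big[\zeta\log\hat\nu+\log\frac{\Gamma(\zeta+\frac12)}{\sqrt{2\pi}}\Big],\\
\tilde\Pi&=\Preg+\frac{iJ}{2\pi}
\Big[\log\hat\nu+\frac{\Gamma'}{\Gamma}\Big(\zeta+\frac12\Big)-1\Big].
\end{aligned}
\eeq
By (\ref{hyp}) and (\ref{zeta}), the argument of $\Gamma$ stays away from the poles.
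Equations (\ref{Xw})--(\ref{stage}) give
$\dot\cZ=-4\tilde\Pi+O(\sqrt{|\nu|/m})$.

At the end of the stage, $\zeta$ increases by one and $w$ is multiplied by
$(-1)^s\hat\nu z$, where $z=\zeta+\frac12+n_0$ and $n_0=O(\sqrt{m|\nu|})$. By the
functional equation of $\Gamma$, and with suitable branches, $\cZ$ jumps by
$-i\log\big(z/(\zeta+\frac12)\big)=O(\sqrt{|\nu|/m})$. Summing over the stages,
\beq\label{law}
\cZ(t)+4\int_0^t\tilde\Pi\,dt'=\cZ(0)+O\big(\sqrt{m|\nu|}\,\Lambda_m\big).
\eeq

For $m$ larger than a fixed $m_0$, $\arg z$ is small. Choose $\fb$ so that
$\ell=\log(\hat\nu z)+i\pi s$, and put $\fc=\fb+\frac s2\fa$ and $I=\Im\Pi_\fc$. The
quantities $\Pi_\fc,b_\fc,Z_\fc$ are the corresponding linear combinations, with
phases continuous in $t$. Stirling's formula gives
\beq\label{match}
\cZ=Z_\fc+O(1/m),\qquad\tilde\Pi=\Pi_\fc+O(\nu).
\eeq

From now on a superscript $\circ$ refers to the curve of the family used in
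(\ref{main}). Its action is $I^\circ(t)=I_0(M(t_*))e^{-2\tau}$. Since
$t_*=O(\log|\nu|)$,
\[
\frac2\nu I^\circ(0)=\frac2\nu I_0(M(0))+\sigma t_*+o(1).
\]
We shall see in (\ref{nome}) that $2\pi\kappa_*=-\log\sin^4\phi$. With this value,
Lemma \ref{L3}(iv), (\ref{P}) and (\ref{star}) give
\beq\label{init}
\cZ(0)=\frac{2i}\nu I^\circ(0)+kx_*+O(\Mo(0)/\nu)+o(1).
\eeq

The difference $\Im(2\tilde\Pi/\nu-\cZ)$ is $O(\Lambda_m)$. The imaginary part of
(\ref{law}) is thus a linear Volterra equation for $\Im\cZ$, with the solution
\beq\label{volt}
\Im\cZ(t)=e^{-2\nu t}\Im\cZ(0)+O\big(\sqrt{m|\nu|}\,\Lambda_m\big).
\eeq
In particular $I-I^\circ=O(\nu\Lambda_m)$ for $m>m_0$. For real $J$ and $\Mo=0$,
\beq\label{IJ}
I=\Im\cP(M,J)+\frac J{2\pi}\big(\log|J/J_*|-1\big).
\eeq
This is a decreasing function of small $J$, with slope close to
$\frac1{2\pi}\log|J|$. The solution $u$ satisfies (\ref{IJ}) up to $O(\nu)$, with
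$\Re J$ in place of $J$. It follows that
\beq\label{close}
\Re J-J^\circ=O(\nu),\qquad\Re\tilde\Pi=O(\nu\Lambda_m).
\eeq
For $m\le m_0$ the first estimate holds because both terms are $O(\nu)$. The second
uses that $\Re\cP$ is odd in $\Im J$.

\subsection{The doubly periodic waves}

{\it Construction and convergence.}
Consider curves with $\po=0$, $\Im J=0$, $M=a^2e^{-2\tau}$ and
$I=I_0(a^2)e^{-2\tau}$. For small $\tau$ we have $I-I_0(M)\sim-\sigma\tau/2$. So
(\ref{IJ}) determines $J$ uniquely, with the sign of $\tau$. Lemma \ref{L1} continues
this family to a maximal interval $(-\tau_g,\tau_l)$ on which it is admissible and,
for $\tau\ne0$, has distinct branch points. By uniqueness it is symmetric under
$\lambda\mapsto-\bar\lambda$. Hence
\[
y^2=\prod_j(\lambda^2+\eta_j^2),\qquad dp=\lambda(\lambda^2+d)\,d\lambda/y,
\]
and its defining equations are (\ref{family}). The profile (\ref{q}) lies on the
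corresponding torus, as one checks with
\[
W_1=\lambda^2q-\eta_0\eta_1\eta_2,\qquad W_2=-\lambda q'/2,\qquad
W_3=-\lambda^3+\lambda(q^2-S)/2 .
\]

On compact subintervals of $(-\tau_g,\tau_l)$, $u(t)$ tends to these tori, and
\beq\label{Onu}
\Mo,\ \ \Im J,\ \ I-I^\circ=O(\nu).
\eeq
Indeed, this holds at $|\nu t|=\tau_0$ by \S\ref{inner}. If it holds up to some slow
time, then $u$ stays near that torus for a further slow time independent of $\nu$.
There (\ref{ad}) preserves (\ref{Onu}), and Lemma \ref{L1} identifies the limiting
curve.

\medskip\noindent
{\it Proof that $\tau_l=\infty$.}
Let $\tau>0$. In the variable $\xi=\eta^2=-\lambda^2\le\eta_0^2$ we have
\[
p(\xi)=\frac12\int_\xi^{\eta_0^2}\frac{\xi'-d}{h}\,d\xi',\qquad
h=|\xi-\eta_1^2|\sqrt{\eta_0^2-\xi}.
\]
Let $A_0$ and $A_{\pm1}$ be the integrals $\frac1{\pi i}\oint p\,d\lambda$ around the
three vertical segments joining conjugate branch points. Then
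$A_0=\frac4\pi\int_0^{\eta_0}p\,d\eta$, $A_1=A_{-1}$ and $A_0+2A_1=M$. By homology
these are fixed linear combinations of $M$ and $I$, so they are proportional to
$e^{-2\tau}$. As $\tau\to0$, $p$ tends to $\sqrt{a^2-\eta^2}$ for $\eta>a\sin\phi$
and to $k-\sqrt{a^2-\eta^2}$ for $\eta<a\sin\phi$. Integration gives
\beq\label{A}
\frac{A_{\pm1}}M=\frac{2\phi-\sin2\phi}\pi>0,\qquad
\frac{A_0}M=1-\frac{4\phi-2\sin2\phi}\pi>0 .
\eeq

We claim that
\beq\label{barrier}
p(0)>0,\qquad \max_\xi p(\xi)=p(d)<k/2
\eeq
as long as the branch points are distinct and are the only nonreal zeros of $D^2-4$.
For small $\tau$ this is true, since $p(0)\to k-a>0$ and $D^2-4$ has no zeros on the
segment $0<\eta<\eta_0$.

Suppose that $p(d)$ reaches $k/2$ for the first time. Then $D+2$ vanishes at
$\lambda^2=-d$. By Hurwitz's theorem it had a zero nearby at slightly smaller $\tau$.
That zero is not a branch point, so it is real. This is impossible while $p<k/2$.

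Suppose next that $p(0)$ reaches $0$ for the first time. Deform the cycle in
$\oint_\fa dp=0$ onto the cut $\xi\ge\eta_0^2$, after subtracting an exact form. This
gives
\[
\int_{\eta_0^2}^\infty\Big(\frac{\xi-d}{|\xi-\eta_1^2|}-1\Big)
\frac{d\xi}{\sqrt{\xi-\eta_0^2}}=0,
\]
so $d<\xi_1:=\Re\eta_1^2$. Therefore
$2p(0)>\int_0^{\eta_0^2}(\xi-\xi_1)\,d\xi/h$. This integral is positive if
$\xi_1\le0$. It is also positive if $0<\xi_1\le\eta_0^2/2$, as one sees by pairing
points symmetric about $\xi_1$. So $p(0)=0$ forces $S=\eta_0^2+2\xi_1>2\eta_0^2$.

As in Lemma \ref{L1}, $\partial_\tau p=(r_0-M\lambda^2)/y$ with $r_0$ real, and
$y=-h$ on the segment $0<\eta<\eta_0$. The relation $\partial_\tau A_0=-2A_0$ reads
\[
0=\int_0^{\eta_0}(\partial_\tau p-2\eta\,\partial_\eta p)\,d\eta
=-\int_0^{\eta_0}\frac{r_0+\eta^2(S-2\eta^2)}{h}\,d\eta .
\]
Hence $r_0<0$ and $\partial_\tau p(0)=-r_0/h(0)>0$. This is impossible at a first
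zero, and (\ref{barrier}) is proved.

Now assume $\tau_l<\infty$. The tori are limits of solutions bounded in $H^1$. So,
along a sequence $\tau\to\tau_l$, their functions $D$ converge. On an $H^1$ ball the
large zeros of $D^2-4$ are confined to disjoint discs around the points $j\pi/L$
\cite{LM}. Thus the branch points, which move continuously, stay bounded. By
(\ref{A}) none of the three vertical segments can shrink to a point.

If $\eta_1-\eta_2\to0$, then the common limit differs from $\eta_0$, because
$D(E_\pm)=-2$ and $D(E_0)=2$. The limit curve is that of a plane wave, and
$I=I_0(M)$. This is impossible, since $I/M$ is constant and $I_0(M)/M$ is strictly
monotone.

The limit therefore has distinct branch points, and by Hurwitz's theorem $D^2-4$ has
no other nonreal zeros. The implicit function argument of Lemma \ref{L1} continues
the family past $\tau_l$, and (\ref{barrier}) holds at $\tau_l$. The nonreal spectrum
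is bounded, and it meets the real axis only at real zeros of $\lambda(\lambda^2+d)$.
On the segment spanned by these zeros $0<p<k/2$, so $|D|<2$ there. Hence the limit
curve and its neighbors are admissible. This contradicts the maximality of $\tau_l$.

\medskip\noindent
{\it Angles.}
The reflection $\lambda\mapsto-\bar\lambda$ sends $(J,\Pi_\fc)$ to
$(\bar J,-\overline{\Pi_\fc})$. By Lemma \ref{L1}, near a torus of the family,
\beq\label{lin}
\delta\Re J=J_I\,\delta I+J_M\,\delta M,\qquad\Re\Pi_\fc=\kappa\Im J,
\eeq
up to quadratic terms and $O(\Mo)$. Here $J_I$ and $J_M$ are partial derivatives.
The variation that changes only $\Im J$ has $\delta p$ proportional to $\lambda/y$.
So $\kappa$ is minus the imaginary part of the ratio of the $\fb$ and $\fa$ periods
of the elliptic differential $\lambda\,d\lambda/y$, and it never vanishes. For small
$\tau$, (\ref{reg}) and (\ref{P}) give
$\kappa=\kappa_*-\frac1{2\pi}\log|J/J_*|+o(1)>0$. Thus $\kappa$ is the function
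(\ref{kappa}). The classical asymptotics of the elliptic nome now give
\beq\label{nome}
e^{-2\pi\kappa}\sim\Big|\frac{\eta_1^2-\eta_2^2}{16(\eta_0^2-\eta_1^2)}\Big|^2
\sim\Big|\frac J{J_*}\Big|\sin^4\phi,\qquad\mbox{so}\qquad
2\pi\kappa_*=-\log\sin^4\phi .
\eeq

Define
\[
\theta_1=\Re b_\fa-J_I\Im b_\fc,\qquad\theta_2=\Re b_\fc-\kappa\Im b_\fa .
\]
On the torus $\cY\Mo=0$ and $\cY M=2M$. By (\ref{key}) and (\ref{lin}),
\beq\label{Omega}
\cX\theta_2=0,\qquad\cX\theta_1=4(J-IJ_I-MJ_M)=4J+2\frac{dJ}{d\tau}=:\Omega .
\eeq
Since $\iota q=q$, the phases $b_\fa,b_\fb$ at $q$ are multiples of $\pi$. They vanish
by continuity, because $q\to{\cal A}(\cdot,0)$ as $\tau\to0$. Thus
$(\theta_1,\theta_2)=(\Omega t,-kx_0)$ on $\cU_\tau(x-x_0,t)$.

The pair $(\theta_1,\theta_2-\frac s2\theta_1)$ is defined modulo $2\pi$. It is a
homomorphism from the torus modulo phase rotations to $(\mathbb R/2\pi\mathbb Z)^2$.
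We show that it is bijective. Its degree is locally constant in $\tau\ne0$, so it
suffices to consider small $\tau$.

By Lemma \ref{L3}, $\cU_\tau$ then returns close to a translate of $q$, up to a phase,
after one stage. This takes the time $|\log|J||(1+o(1))/\sigma$, and $b_\fa$ gains
$2\pi+o(1)$. At $q$ and $x=0$ we have $W_2=0$ and $iW_1-W_3=\prod(\lambda+i\eta_j)$,
so $W_1$ and $W_3$ are coprime, also for $\tau=0$. Near this point the level sets
$\sum W_j^2=y^2$ are therefore graphs over $W_2$, parametrized by the three flows.
So the return is exact, and $\Omega\,\Delta T=2\pi$. Together with the translation
rule this proves bijectivity. Since $\theta_2$ is conserved, the translation after
the time $\Delta T$ is $sL/2$. Theorem \ref{T1} is proved.

\subsection{The final formulas}

By (\ref{Omega}), the first phase in (\ref{phases}) can be written as
\beq\label{N}
2\pi\cN=\frac2\nu J^\circ+4\int_{t_*}^tJ^\circ dt'-2\pi\Big(\Re z_0+\frac12\Big).
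\eeq
It is enough to prove Theorem \ref{T2} along sequences for which $\nu t$ has a limit.
There are three cases.

\medskip\noindent
{\it 1) The limit of $\nu t$ is finite and nonzero.}
Without (\ref{H}), the assertion follows from (\ref{Onu}). Assume (\ref{H}).

Let $G$ be a continuous functional that is odd under $\iota$ and invariant under
phase rotations and translations. On a torus of the family, its time average along
any orbit equals its mean over the torus. This mean is zero, because $\iota$ preserves
the torus and its Haar measure. The solution follows such an orbit over each period,
up to $o(1)$. Hence $\nu\int G(u)\,dt\to0$ over compact intervals of $\nu t$ not
containing zero, also with a continuous weight depending on $\nu t$. This applies to
$\Im b_C$ and to $\cY b_C$.

Apply this to (\ref{ad}) with $C=\cG$. Since $b_\cG=o(1)$ by Lemma \ref{L2}, and the
interval $|\nu t|\le\tau_0$ contributes $O(\nu\tau_0)$, we get $\Mo=o(\nu)$.

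Write $\simeq$ for equality up to an error that vanishes when first $\nu\to0$ and
then $\tau_0\to0$. For $|\nu t|>\tau_0$ set $\cZ=Z_\fc$ and $\tilde\Pi=\Pi_\fc$.
Equations (\ref{Z}), (\ref{law}), (\ref{match}) and (\ref{init}) give
\beq\label{two}
Z_\fa+4\int_0^tJ\,dt'\simeq2\pi\Big(z_0+\frac12\Big),\qquad
\cZ+4\int_0^t\tilde\Pi\,dt'\simeq\frac{2i}\nu I^\circ(0)+kx_* .
\eeq
We solve the imaginary parts as in (\ref{volt}), averaging $\Im b_\fa$ and
$\Im b_\fc$ under the integrals. The result is
\[
\frac2\nu\Im J\simeq2\pi e^{-2\tau}\Im z_0+\Im b_\fa,\qquad
\frac2\nu(I-I^\circ)\simeq\Im b_\fc .
\]
The reference curve has exactly the power $M(t)$. So (\ref{lin}) gives
\[
\frac2\nu(\Re J-J^\circ)\simeq J_I\Im b_\fc,\qquad
\frac2\nu\Re\Pi_\fc\simeq2\pi\kappa e^{-2\tau}\Im z_0+\kappa\Im b_\fa .
\]
These relations do not involve $\tau_0$, so their errors are $o(1)$, uniformly on
compact intervals of $\nu t$ not containing zero.

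Insert them in the real parts of (\ref{two}). Under the integrals the terms
$\Im b_C$ average out, and the interval $|\nu t|\le\tau_0$ is controlled by
(\ref{close}). Outside the integrals these terms combine with $\Re b_C$ to form
$\theta_1$ and $\theta_2$. By (\ref{N}) and (\ref{phases}) we obtain
\[
\theta_1=2\pi\cN+o(1),\qquad\theta_2=-kX+o(1).
\]
Since the angles determine the point of the torus up to a phase, (\ref{main}) follows.

\medskip\noindent
{\it 2) The limit of $\nu t$ is zero.}
Here (\ref{H}) is not needed. Apply (\ref{ad}) to $\cG$ and to a small circle around
any real double point of the background. By Lemma \ref{L2} these Berry phases are
$o(1)$. So $\Mo$, and the part of $\Mo$ located near each double point, change by
$o(\nu)$. In (\ref{riesz}) the kernel divided by $\Im\lambda'$ is continuous and
vanishes at infinity. Hence $\po$ also changes by $o(\nu)$.

By Lemma \ref{L1}, $\Preg-\cP(M,J)$ is then a constant of size $O(\nu)$, up to
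$o(\nu)$. This constant cancels between the two sides of (\ref{law}) and
(\ref{volt}), and we drop it. Also $\Im n=o(1)$ by Lemma \ref{L3}(iii), so
$\Im z=\Im z_0+o(1)$.

The solution is within $o(1)$ of the AB with parameter $w$, where $w\to0$ and
$w\to\infty$ correspond to the background. It remains to compute $w$. For bounded
$m$, equations (\ref{P}), (\ref{zeta}) and (\ref{law}) give
\[
w=e^{\sigma(t-t_1)+ikx_1}\big((-1)^s\hat\nu\big)^{m-1}\,
\frac{\Gamma(z_0+m)}{\Gamma(z_0+1)}\,(1+o(1)),
\]
which is part (a).

Let $m\to\infty$. Put $z^\circ=J^\circ/(\pi\nu)$, $n^\circ=\cN-m+1$ and
$\Phi(z)=z(\log(\hat\nu z)-1)$. By (\ref{zeta}), (\ref{close}) and (\ref{N}),
\[
\zeta=z^\circ-n^\circ+i\Im z_0+o(1/\Lambda_m),\qquad n^\circ=O(1).
\]
We use Stirling's formula in (\ref{volt}), and (\ref{IJ}) for $I^\circ$. The terms
with $\cP$ differ by $o(1)$, because of (\ref{P}) and (\ref{close}). What remains is
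\[
\log|w|=\Re\Phi(\zeta)-\Phi(z^\circ)+o(1)=n^\circ\sigma\Delta T\,(1+o(1))+o(1).
\]
In the same way, the real part of (\ref{law}) gives
\[
\arg w-\pi s(m-1)=kx_*-\big(2\pi\kappa_*-\log(\hat\nu z^\circ)\big)\Im z_0+o(1)
=kX+o(1).
\]
Since $|\log|w||\le\frac12\Lambda_m+O(1)$, we have $|n^\circ|\le\frac12+o(1)$. By the
description of $\cU_\tau$ for small $\tau$, the approximation in (\ref{main}) is
within $o(1)$ of the AB with parameter
$\exp\big(n^\circ\sigma\Delta T+ikX+i\pi s(m-1)\big)$. This proves (\ref{main}).

\medskip\noindent
{\it 3) The limit of $\nu t$ is infinite (loss).}
Now $u$ is small. By \cite{KLTZ}, a neighborhood of zero in $L^2$ has bianalytic
coordinates $(B_j)\in\ell^2$ with $B=\hat u+O(\|u\|^2)$. The actions $A_j=|B_j|^2$
are the integrals $\frac1{\pi i}\oint p\,d\lambda$ around the points $-jk/2$. The NLS
flow rotates $B_j$ with a frequency $\omega_j$ that depends only on the actions.

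Each $\omega_j$ is Lipschitz in $(A_l)\in\ell^1$ near zero. Indeed, the flow map is
analytic on $L^2$ \cite{Bourgain}. So $e^{i\omega_jt}$ is an analytic function of
$B$, invariant under all rotations of the coordinates, and hence analytic in the
actions on a ball of $\ell^1$.

Consider the Berry phases of the three circles with $|j|\le1$. By phase and
translation invariance, their Taylor series at zero start with a linear combination
of the $|\hat u_l|^2$. Such a combination is even under $\iota$, so it vanishes. Thus
$b_C$ and $\cY b_C$ are $O(e^{-3\tau})$. Starting from (\ref{Onu}) at a fixed large
slow time, (\ref{ad}) and $\sum A_j=M$ give
\[
\sum_j|A_j-A_j^\circ|=O(\nu e^{-2\tau})
\]
for all later times. Moreover, $\dot B_j=(i\omega_j-\nu)B_j+O(\nu e^{-2\tau})$, so
$e^{\nu t}|B_j|$ has a limit as $t\to\infty$. With (\ref{A}) this proves (d) and the
rest of (c). It also gives
\beq\label{tail}
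\frac d{dt}\arg B_j=\omega_j^\circ+O(\nu e^{-\tau}),\qquad|j|\le1 .
\eeq

The wave $\cU_\tau$ is even, so $\omega^\circ_1=\omega^\circ_{-1}$. The definition of
$\Delta T$ gives $\omega_0^\circ-\omega_1^\circ=\pi/\Delta T$. Since $q$ is real and
even, the approximation in (\ref{main}) has
\[
\arg B_{\pm1}-\arg B_0=-\pi\cN\mp kX+\mbox{const}+O(e^{-\tau}).
\]
For large $\tau$, $|\eta_1^2-\eta_2^2|$ is comparable to $\sqrt{A_1}$, and
$\eta_0^2-\eta_1^2\to k^2/4$. The asymptotics of the nome give
$\kappa=\tau/\pi+O(1)$. So $X$ varies by $O(e^{-\tau_2})$ on $\tau\ge\tau_2$.

Comparing with (\ref{tail}), we see that the errors in the two relative phases change
by $O(e^{-\tau_2})$ on the whole half-line $\tau\ge\tau_2$. At $\tau=\tau_2$ they are
$o(1)$ by case 1. Letting first $\nu\to0$ and then $\tau_2\to\infty$ completes the
proof of Theorem \ref{T2}. \qed

\begin{thebibliography}{99}

\bibitem{AEK} N.N. Akhmediev, V.M. Eleonskii, N.E. Kulagin, ``Exact first-order
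solutions of the nonlinear Schr\"odinger equation'', {\it Theor. Math. Phys.}
{\bf 72} (1987), 809--818.

\bibitem{AS} P. Antonelli, B. Shakarov, ``Stability of cnoidal waves for the damped
nonlinear Schr\"odinger equation'', arXiv:2212.02195.

\bibitem{BBEIM} E.D. Belokolos, A.I. Bobenko, V.Z. Enol'skii, A.R. Its, V.B. Matveev,
{\it Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, 1994.

\bibitem{BT} M. Bertola, A. Tovbis, ``Dirichlet energy and focusing NLS condensates
of minimal intensity'', arXiv:2412.19373.

\bibitem{Bourgain} J. Bourgain, ``Fourier transform restriction phenomena for certain
lattice subsets and applications to nonlinear evolution equations. I'',
{\it Geom. Funct. Anal.} {\bf 3} (1993), 107--156.

\bibitem{CD} F. Calogero, A. Degasperis, ``Exact solution via the spectral transform
of a generalization with linearly $x$-dependent coefficients of the nonlinear
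Schr\"odinger equation'', {\it Lett. Nuovo Cimento} {\bf 22} (1978), 420--424.

\bibitem{CET} J.R. Cary, D.F. Escande, J.L. Tennyson, ``Adiabatic-invariant change
due to separatrix crossing'', {\it Phys. Rev. A} {\bf 34} (1986), 4256--4275.

\bibitem{CPW} J. Chen, D.E. Pelinovsky, R.E. White, ``Rogue waves on the
double-periodic background in the focusing nonlinear Schr\"odinger equation'',
{\it Phys. Rev. E} {\bf 100} (2019), 052219.

\bibitem{Conforti} M. Conforti et al., ``Doubly periodic solutions of the focusing
nonlinear Schr\"odinger equation: recurrence, period doubling and amplification
outside the conventional modulation instability band'', arXiv:1912.03924.

\bibitem{CGS} F. Coppini, P.G. Grinevich, P.M. Santini, ``The effect of a small loss
or gain in the periodic NLS anomalous wave dynamics. I'', arXiv:1910.13176;
{\it Phys. Rev. E} {\bf 101} (2020), 032204.

\bibitem{CS20} F. Coppini, P.M. Santini, ``Fermi-Pasta-Ulam-Tsingou recurrence of
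periodic anomalous waves in the complex Ginzburg-Landau and in the Lugiato-Lefever
equations'', {\it Phys. Rev. E} {\bf 102} (2020), 062207.

\bibitem{CS26} F. Coppini, P.M. Santini, ``$x$-periodic quasi one dimensional
anomalous (rogue) waves in multidimensional nonlinear Schr\"odinger equations:
fission, fusion, and recurrence'', arXiv:2605.26961.

\bibitem{Eeltink} D. Eeltink et al., ``Separatrix crossing and symmetry breaking in
NLSE-like systems due to forcing and damping'', arXiv:2005.03931.

\bibitem{GS} P.G. Grinevich, P.M. Santini, ``The finite gap method and the analytic
description of the exact rogue wave recurrence in the periodic NLS Cauchy problem.
1'', {\it Nonlinearity} {\bf 31} (2018), 5258--5308.

\bibitem{Kam} A.M. Kamchatnov, ``On Whitham theory for perturbed integrable
equations'', arXiv:nlin/0302027.

\bibitem{KLTZ} T. Kappeler, P. Lohrmann, P. Topalov, N.T. Zung, ``Birkhoff
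coordinates for the focusing NLS equation'', {\it Comm. Math. Phys.} {\bf 285}
(2009), 1087--1107.

\bibitem{Kimmoun} O. Kimmoun et al., ``Modulation instability and phase-shifted
Fermi-Pasta-Ulam recurrence'', {\it Sci. Rep.} {\bf 6} (2016), 28516.

\bibitem{LM} Y. Li, D.W. McLaughlin, ``Morse and Melnikov functions for NLS PDE's'',
{\it Comm. Math. Phys.} {\bf 162} (1994), 175--214.

\bibitem{N23} A. Neishtadt, ``On change of slow variables at crossing the
separatrices'', arXiv:2306.05765.

\bibitem{NO} A. Neishtadt, A. Okunev, ``On the phase change for perturbations of
Hamiltonian systems with separatrix crossing'', arXiv:2003.05828.

\bibitem{Previato} E. Previato, ``Hyperelliptic quasi-periodic and soliton solutions
of the nonlinear Schr\"odinger equation'', {\it Duke Math. J.} {\bf 52} (1985),
329--377.

\bibitem{Segur} H. Segur et al., ``Stabilizing the Benjamin--Feir instability'',
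{\it J. Fluid Mech.} {\bf 539} (2005), 229--271.

\bibitem{Soto} J.M. Soto-Crespo, N. Devine, N. Akhmediev, ``Adiabatic transformation
of continuous waves into trains of pulses'', {\it Phys. Rev. A} {\bf 96} (2017),
023825.

\bibitem{Vander} G. Vanderhaegen et al., ``Multiple symmetry breaking induced by weak
damping in the Fermi-Pasta-Ulam-Tsingou recurrence process'', arXiv:2206.00912.

\end{thebibliography}
\end{document}
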